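\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lemma}[defn]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}

\newcommand{\LCA}{\mathsf{LCAb}}
\newcommand{\TAb}{\mathsf{TAb}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\LH}{\mathcal{LH}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\torus}{\mathbb{S}^1}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Homb}{\mathrm{Hom}^{\bullet}}
\newcommand{\RHom}{\mathrm{RHom}}
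\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Lotimes}{\otimes^{\mathrm{L}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\longto}{\longrightarrow}

\begin{document}

\title[Derived Hom for topological abelian groups]{The derived Hom-functor\\for arbitrary topological abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the compact-open Hom-functor on the category of all Hausdorff abelian groups, for unbounded complexes in both variables. This extends the functor that Hoffmann and Spitzweck constructed for bounded complexes of locally compact groups. In the first variable, it annihilates exactly the strictly exact complexes in which compact sets lift, and this lifting condition cannot be avoided. The functor has a left adjoint. We deduce that the derived category of Hausdorff abelian groups is locally small and contains the unbounded derived category of locally compact abelian groups as a full subcategory.
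\end{abstract}
\maketitle

\section*{Introduction}

Let $\TAb$ be the category of Hausdorff topological abelian groups, and $\LCA$ its subcategory of locally compact (LCA) groups. The main theorem of Hoffmann and Spitzweck \cite[Thm.~4.8]{HS} provides a derived version
\[ \D^b(\LCA)^{\op}\times\D^b(\LCA)\longto\D^b(\TAb) \]
of the functor $\Hom$ with its compact-open topology. Our purpose is to remove both local compactness and boundedness from this theorem, in both variables. We construct a total right derived functor
\[ \RHom:\D_c(\TAb)^{\op}\times\D(\TAb)\longto\D(\TAb) \]
which extends theirs and computes the morphisms in $\D(\TAb)$. Here $\D(\TAb)$ is the unbounded derived category, and $\D_c(\TAb)$ is obtained by dividing out only those strictly exact complexes in which compact sets lift. This domain is optimal: $\RHom$ factors through no further quotient of $\D_c(\TAb)$, and the literal extension of \cite[Thm.~4.8]{HS} to a first variable in $\D^b(\TAb)$ is false.

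The closest earlier result is due to Casarosa, Codenotti and Lupini \cite{CCL}, who derive the topological $\Hom$-functor when the first argument is locally compact Polish and the second is Polish; see also \cite{lupini}. In another direction, Clausen and Scholze embed $\D^b(\LCA)$ fully faithfully into the derived category of condensed abelian groups \cite[Lecture IV]{scholze}. That category has an internal $\RHom$, but the passage from $\TAb$ to condensed groups is not exact, so it does not yield a functor on $\D(\TAb)$.

For general groups there is no structure theory to rely on, and $\TAb$ has no nonzero injective object. We use seminormed groups that are injective with respect to groups of cardinality at most $\kappa$, where $\kappa$ depends on the first variable. The main work lies in proving that the resulting $\Hom$-complexes are \emph{strictly} exact, and that this persists under the uncountable products needed to resolve an arbitrary complex.

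Section \ref{categories} shows that allowing non-Hausdorff groups does not change the derived category. Section \ref{seminorms} studies $\kappa$-injective groups; this is where the lifting of compact sets enters. Section \ref{resolutions} constructs resolutions of unbounded complexes and proves that they are acyclic for $\Hom$.

Section \ref{derived} contains the main theorem \ref{main} and the proof of its optimality. One consequence is that the morphisms between two objects of $\D^b(\TAb)$ form a set, which was left open in \cite[\S1]{HS}. We also obtain a derived tensor product, without the finite rank condition needed in \cite{HS}.

Section \ref{lca} identifies our functor with that of Hoffmann and Spitzweck on $\D^b(\LCA)$, using a computation of Clausen and Scholze, and proves that $\D(\LCA)\to\D(\TAb)$ is fully faithful.

\section{Hausdorff and non-Hausdorff groups}\label{categories}

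Let $\T$ be the category of all topological abelian groups. It is quasi-abelian \cite{prosmans1}; its strict monomorphisms are the embeddings, and its strict epimorphisms are the open surjections. We write $\C$, $\K$ and $\D$ for the categories of unbounded complexes, their homotopy categories and their derived categories, and refer to \cite{schneiders} for generalities. As in \cite{HS}, morphisms in a Verdier quotient are a priori allowed to form a class.

We denote the cycles of a complex $X$ by $Z^nX\subseteq X^n$. The complex is \emph{strictly exact} if every $d:X^{n-1}\to Z^nX$ is an open surjection. For Hausdorff or LCA groups this is the notion used in \cite{HS}. It is equivalent to the vanishing of all
\[ \HH^n(X)=\mathrm{coker}\big(X^{n-1}/Z^{n-1}X\longto Z^nX\big) \]
in the abelian envelope $\LH(\T)$. A \emph{strict quasi-isomorphism} is a chain map with strictly exact cone. Products preserve strict exactness, and so do countable coproducts, which carry the box topology. Hence both are computed termwise in $\D(\T)$; cf.\ \cite{BN}.

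The group $\Hom(A,B)$ always carries the compact-open topology, and $G_\disc$ is the abstract group underlying $G$. For complexes $A$ and $B$, the complex $\Homb(A,B)$ has the terms $\prod_p\Hom(A^p,B^{p+n})$ with the product topology. The functor $\Homb(A,\_)$ respects homotopies, cones and products.

A full triangulated subcategory of $\K(\T)$ is \emph{colocalizing} if it is stable under isomorphisms and products.

\begin{lemma}\label{towers}
Let $\dots\to X_2\to X_1$ be a tower in $\C(\T)$ such that in each degree almost all transition maps $\sigma$ are split epimorphisms. Then
\[ 0\longto\varprojlim X_s\longto\prod X_s\xrightarrow{1-\sigma}\prod X_s\longto0 \]
is termwise split exact. So every colocalizing subcategory containing the $X_s$ contains their limit.
\end{lemma}
\begin{proof}
Fix a degree and a large $s_0$. The equations $x_s-\sigma x_{s+1}=y_s$ can be solved continuously and additively in $y$: put $x_{s_0}=0$, and recurse downwards directly and upwards by means of sections.
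\end{proof}

Applied to stupid truncations, this shows that a complex which is bounded below lies in the colocalizing subcategory generated by its terms.

\begin{prop}\label{hausdorff}
Let $A,B\in\C(\TAb)$ and $I\in\C(\T)$. Every chain map $u:B\to I$ factors through some $I'\in\C(\TAb)$ such that $I'\to I$ and $\Homb(A,I')\to\Homb(A,I)$ are strict quasi-isomorphisms.
\end{prop}
\begin{proof}
Let $\mathcal A$ consist of $\ZZ$ and the terms of $A$. For $G\in\T$, let $M(G)$ be the direct sum with one summand $H$ for each triple $(H,f,i)$, where $H\in\mathcal A$, $f\in\Hom(H,G)$ and $i\in\NN$. Let $\varepsilon:M(G)\to G$ be the sum of the maps $f$. Give $M(G)$ the coarsest topology making $\varepsilon$ and all coordinate projections continuous. It is Hausdorff.

For $H\in\mathcal A$, the map $\Hom(H,M(G))\to\Hom(H,G)$ is an open surjection. Indeed, a basic neighborhood of zero in its source imposes conditions on $\varepsilon g$ and on finitely many coordinates of $g$. If $f$ satisfies the first condition, then the inclusion of the summand $(H,f,i)$ is a lift of $f$ in this neighborhood for almost all $i$.

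Put $P^n=B^n\oplus M(I^n)\oplus M(I^{n-1})$ with $d(b,x,y)=(db,0,x)$. Let $P'$ be the kernel of the chain map $P\to I$, $(b,x,y)\mapsto ub+\varepsilon x+d\varepsilon y$. The sequence $0\to P'\to P\to I\to0$ is termwise strictly exact and remains so under $\Homb(A,\_)$. Thus we can take the cone of $P'\to P$ as $I'$.
\end{proof}

Taking $B=0$, we see that every complex receives a strict quasi-isomorphism from a Hausdorff one. The calculus of fractions therefore gives the following analogue of a result of Prosmans on locally convex spaces \cite{prosmans2}.

\begin{cor}\label{equivalence}
The functor $\D(\TAb)\to\D(\T)$ is an equivalence.
\end{cor}

The next statement is not used later; it explains why ordinary injective resolutions are unavailable.

\begin{prop}
If $I\in\TAb$ is injective for closed embeddings in $\TAb$, then $I=0$.
\end{prop}
\begin{proof}
We use the shift graphs of Erd\H{o}s and Hajnal. The vertices of $\Gamma_k$ are the increasing $k$-tuples in a cardinal $\lambda$, and its edges are $(\alpha_0,\dots,\alpha_{k-1})\to(\alpha_1,\dots,\alpha_k)$ for $\alpha_0<\dots<\alpha_k$. By the Erd\H{o}s--Rado theorem \cite{ER}, we can choose $\lambda$ so that every coloring of the vertices of any $\Gamma_k$ by elements of $I$ has a monochromatic edge. During a closed walk of length less than $k$, some entry of the tuple is never dropped and returns to its position. So such a walk has equally many forward and backward steps.

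Let $b\in I$, and let $G$ be the direct sum of $I$ and the free abelian group on the vertices of all $\Gamma_k$. For an edge $e:v\to w$ of $\Gamma_k$, put $u_e=b+[v]-[w]$ and $k(e)=k$. Topologize $G$ by the neighborhoods
\[ W(U,\epsilon)=U+\Big\{\sum n_eu_e:\ \sum|n_e|/k(e)<\epsilon\Big\}, \]
where $U$ is a neighborhood of zero in $I$. The observation on closed walks gives $I\cap W(U,1)=U$, and no element of $I+W(U,1/k)$ involves a vertex of $\Gamma_k$. So $I\to G$ is a closed embedding and $G$ is Hausdorff. A continuous retraction $r:G\to I$ satisfies $r(u_{e_k})=b$ for some edge $e_k$ of each $\Gamma_k$. As $u_{e_k}\to0$, we get $b=0$.
\end{proof}

\section{Seminorms and $\kappa$-injective groups}\label{seminorms}

A \emph{seminorm} on an abelian group is an even subadditive function with values in $[0,1]$ that vanishes at $0$. A \emph{contraction} is a homomorphism that does not increase seminorms. We recall the Birkhoff--Kakutani lemma \cite[\S3.3]{AT}: if $V_j$ are symmetric neighborhoods of zero with $V_{j+1}+V_{j+1}\subseteq V_j$, then there is a continuous seminorm $r$ with $\{r<2^{-j}\}\subseteq V_j$ for all $j\ge0$. In particular, every group topology is defined by seminorms, and a first countable one by a single seminorm.

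We write $K^{(m)}=K+\dots+K$ for the $m$-fold sum of a subset, with $K^{(0)}=\{0\}$.

\begin{lemma}\label{extend}
Let $H$ be a subgroup of $G\in\T$, and $q$ a continuous seminorm on $H$.

i) There is a continuous seminorm $p$ on $G$ with $p\ge q$ on $H$.

Now let $G$ be Hausdorff, let $K\ni0$ be compact and symmetric, and let $m\ge1$.

ii) If $H$ is closed and $q<1/m$ on $H\cap K^{(m)}$, we can achieve $p\le1/m$ on $K$ in i.

iii) If $x\notin K^{(m)}$, some continuous seminorm $p$ has $p(x)=1$ and $p\le1/m$ on $K$.
\end{lemma}
\begin{proof}
i) Choose the $V_j$ above with $q\le2^{-j}$ on $H\cap V_j$, and put $p=\min(1,2r)$.

ii and iii) Given a continuous seminorm $r$ on $G$, put
\[ p(g)=\inf\{r(g-y)+l/m:\ l\ge0,\ y\in K^{(l)}\}. \]
This is a continuous seminorm with $p\le r$, and $p\le1/m$ on $K$. If $p(g)<r(g)$, then only terms with $1\le l<m$ and $r(g-y)<1$ matter in the infimum, so
\begin{equation}\label{alternative}
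p(g)\ge1/m\qquad\text{and}\qquad g\in K^{(m)}+\{r<1\}.
\end{equation}
In ii, the compact set $K^{(m)}$ misses the closed set $\{h\in H:q(h)\ge1/m\}$. Choose $r$ so large that $K^{(m)}+\{r<1\}$ still misses it, and that $r\ge q$ on $H$. Then \eqref{alternative} shows $p\ge q$ on $H$. In iii, choose $r$ with $x\notin K^{(m)}+\{r<1\}$; then $p(x)=r(x)=1$.
\end{proof}

Throughout, $\kappa$ denotes an infinite cardinal.

\begin{defn}
A seminormed group $I$ is \emph{$\kappa$-injective} if, for every seminormed group $G$ of cardinality at most $\kappa$, every contraction from a subgroup of $G$ to $I$ extends to a contraction $G\to I$.
\end{defn}

By lemma \ref{extend}.i, continuous homomorphisms to such an $I$ extend from subgroups of any $G\in\T$ with $|G|\le\kappa$. The following construction is the usual small object argument. Similar amalgamations are used for Banach spaces in \cite{ACCGM} and for valued groups in \cite{niemiec}.

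\begin{prop}\label{enough}
i) Every seminormed group $B$ is isometric to a subgroup of a $\kappa$-injective group.

ii) Every object of $\T$ embeds into a product of $\kappa$-injective groups.

iii) Every complete metrizable group has a closed embedding into a complete metrizable $\kappa$-injective group.
\end{prop}
\begin{proof}
i) Given $H\subseteq G$ and a contraction $f:H\to B$, give $(B\oplus G)/\{(f(h),-h)\}$ the quotient of the seminorm $\min(1,\|b\|+\|g\|)$. This group contains $B$ isometrically, since $\|b+f(h)\|+\|h\|\ge\|b\|$, and $f$ extends to a contraction from $G$ into it. Up to isomorphism, the triples $(G,H,f)$ with $|G|\le\kappa$ form a set. Treat them one after the other, taking unions at limit stages, and repeat the whole process $\kappa^+$ times. Any $\kappa$ elements of the union lie in one stage, so the union is $\kappa$-injective.

ii) Apply i to every continuous seminorm.

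iii) Let $I$ be $\kappa$-injective and $N=\{x\in I:\|x\|=0\}$. Testing with $n\ZZ\subseteq\ZZ$ and the zero seminorm shows that $N$ is divisible. So $I/N$ is a contractive retract of $I$, hence $\kappa$-injective. It remains to see that $I/N$ is complete. A Cauchy sequence and its limit $x$ in the completion generate a countable group $G$. Extend the inclusion of $G\cap(I/N)$ to a contraction $G\to I/N$; the image of $x$ is a limit of the sequence.
\end{proof}

We say that a morphism $A\to A''$ \emph{lifts compact sets} if every compact subset of $A''$ is contained in the image of a compact subset of $A$.

\begin{prop}\label{first_variable}
Let $0\to A'\to A\xrightarrow{\pi}A''\to0$ be strictly exact in $\TAb$, with $|A|\le\kappa$.

i) $\Hom(A,I)\to\Hom(A',I)$ is an open surjection for all $\kappa$-injective $I$.

ii) $\Hom(A'',I)\to\Hom(A,I)$ is an embedding for all $\kappa$-injective $I$ if and only if $\pi$ lifts compact sets.
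\end{prop}
\begin{proof}
i) We have already seen surjectivity. Let $K\ni0$ be compact and symmetric in $A$, and let $f:A'\to I$ satisfy $\|f\|<1/m$ on the compact set $A'\cap K^{(m)}$. Apply lemma \ref{extend}.ii to $q=\|f\|$. Then $f$ extends to a contraction $(A,p)\to I$, and this extension is bounded by $1/m$ on $K$.

ii) The `if' part is clear. For the converse, choose a $\kappa$-injective $I$ that contains $(A'',p)$ isometrically for every continuous seminorm $p$, by embedding their direct sum with the maximum seminorm. Let $L\subseteq A''$ be compact. By hypothesis, there are $m$ and a compact symmetric $K\ni0$ in $A$ such that every $f\in\Hom(A'',I)$ with $\|f\|\le1/m$ on $\pi(K)$ has $\|f\|<1$ on $L$. Lemma \ref{extend}.iii now forces $L\subseteq\pi(K)^{(m)}=\pi(K^{(m)})$.
\end{proof}

\section{Resolutions of unbounded complexes}\label{resolutions}

\begin{defn}
i) $\J_\kappa\subseteq\K(\T)$ is the smallest colocalizing subcategory that contains the $\kappa$-injective groups.

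ii) A complex $A$ is \emph{$\kappa$-small} if $2^{|A^n|}\le\kappa$ for all $n$.
\end{defn}

We construct resolutions as limits of towers, in the manner of \cite{spaltenstein} and \cite{BN}.

\begin{prop}\label{resolve}
Every $B\in\C(\T)$ has a strict quasi-isomorphism to an object of $\J_\kappa$.
\end{prop}
\begin{proof}
1) Given a complex $X$, embed $X^n/dX^{n-1}$, with its quotient topology, into a product $J^n$ of $\kappa$-injective groups. Let $\iota:X^n\to J^n$ be the resulting map. Define a complex $X'$ by
\[ X'^n=X^n\oplus J^{n-1},\qquad d(x,y)=(dx,\iota x). \]
The projection $X'\to X$ is a termwise split epimorphism. Its kernel has zero differential and lies in $\J_\kappa$.

We have $Z^nX'=dX^{n-1}\oplus J^{n-1}$. Hence $X'^n/Z^nX'=X^n/dX^{n-1}$, and this embeds into $X'^{n+1}$; that is, the differentials of $X'$ are strict. If those of $X$ are already strict, then $Z^nX'\to Z^nX$ factors continuously through $X^{n-1}/Z^{n-1}X\cong dX^{n-1}$, so $\HH^n(X')\to\HH^n(X)$ is zero.

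2) Put $B_0=B$, $B_{s+1}=B_s'$ and $B_\infty=\varprojlim B_s$. By step 1, the shift $\sigma$ on $Y=\prod_{s\ge1}B_s$ maps $Z^nY$ continuously through $Y^{n-1}/Z^{n-1}Y$. So $1-\sigma$ induces the identity on every $\HH^n(Y)$, and $B_\infty$ is strictly exact by lemma \ref{towers}. The map $B_\infty\to B$ is a termwise split epimorphism whose kernel $N=\varprojlim\ker(B_s\to B)$ lies in $\J_\kappa$ by the same lemma. The connecting morphism $B\to N[1]$ is the required strict quasi-isomorphism.
\end{proof}

\begin{lemma}\label{countable}
Let $G\in\T$ be first countable, considered as a complex in degree $0$.

i) Every chain map $E\to G$ with $E$ strictly exact factors through the canonical map $E'\to G$ for a strictly exact complex $E'=[0\to G\to I^1\to I^2\to\cdots]$ with $\kappa$-injective $I^n$.

ii) For every strict quasi-isomorphism $G\to J$, there is a strict quasi-isomorphism from $J$ to a complex of $\kappa$-injective groups in degrees $\ge0$.
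\end{lemma}
\begin{proof}
i) The chain map amounts to a morphism $Z^1E\cong E^0/Z^0E\to G$. Pushing out $0\to Z^1E\to E^1\to\cdots$ along it, we may assume $E=[0\to G\to E^1\to\cdots]$.

Next we coarsen the topologies. Start with a countable base of $G$ and the sets $E^n$. In countably many steps, enlarge this collection to a countable family of symmetric neighborhoods of zero in each $E^n$, stable under finite intersections, with the following property: for every chosen $U\subseteq E^n$, there are chosen $U_1\subseteq E^n$, $U_2\subseteq E^{n-1}$ and $U_3\subseteq E^{n+1}$ with
\[ U_1+U_1\subseteq U,\qquad dU_2\subseteq U,\qquad U_3\cap Z^{n+1}E\subseteq dU. \]
These families define coarser group topologies, unchanged on $G$, for which $E$ is still strictly exact. So we may assume that all $E^n$ are first countable.

Now, successively for $n=1,2,\dots$, embed $E^n$ into a $\kappa$-injective group $I^n$, and replace $E^n\to E^{n+1}$ by its pushout along this embedding. This preserves strict exactness and first countability, and changes each term at most twice.

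ii) Complete $G\to J$ to a distinguished triangle $E\to G\to J\to E[1]$ and apply i. The cone of $E'\to G$ is homotopy equivalent to $[I^1\to I^2\to\cdots]$ with $I^1$ in degree $0$.
\end{proof}

\begin{prop}\label{morphisms}
If $A\in\C(\T)$ has terms of cardinality at most $\kappa$ and $I\in\J_\kappa$, then $\Hom_{\K(\T)}(A,I)\to\Hom_{\D(\T)}(A,I)$ is bijective.
\end{prop}
\begin{proof}
The complexes $I$ with this property for all such $A$ form a colocalizing subcategory. So let $I$ be a $\kappa$-injective group in degree $0$.

1) A chain map that vanishes in $\D(\T)$ is homotopic to a composition $\varphi u$ with $u:A\to E$, $\varphi:E\to I$ and $E$ strictly exact. We have $\varphi^0=\psi d$ for a morphism $\psi:Z^1E\to I$. Extend $\psi$ from $u(A^1)\cap Z^1E$ to a morphism $\bar\psi:u(A^1)\to I$. Then $\bar\psi u^1$ is a null-homotopy of $\varphi u$. This proves injectivity.

2) Consider a fraction $t^{-1}f$ with $f:A\to J$ and a strict quasi-isomorphism $t:I\to J$. By lemma \ref{countable}.ii, we may assume that $J$ is first countable and lies in degrees $\ge0$. Then $E=[0\to I\to J^0\to J^1\to\cdots]$ is strictly exact. Fix a countable base at zero in each term, including the term itself.

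By repeatedly adjoining preimages, we find a subcomplex $E_0=[0\to I_0\to J_0^0\to\cdots]$ of $E$ with terms of cardinality at most $\kappa$ that contains the image of $f$ and satisfies $E_0\cap dU=d(E_0\cap U)$ for all basic $U$. Then $E_0$ is strictly exact, so $t_0:I_0\to J_0$ is a strict quasi-isomorphism. Write $f=jf_0$, where $j:J_0\to J$ is the inclusion.

Extend the inclusion $I_0\to I$ to a morphism $J_0^0\to I$, and view it as a chain map $\rho:J_0\to I$. From $t\rho t_0=jt_0$ we get $t\rho=j$ in $\D(\T)$. Hence $t^{-1}f=\rho f_0$, which proves surjectivity.
\end{proof}

\begin{prop}\label{acyclic}
If $A$ is $\kappa$-small and $I\in\J_\kappa$ is strictly exact, then $\Homb(A,I)$ is strictly exact.
\end{prop}
\begin{proof}
1) Suppose first that the terms of $I$ are first countable. The complex $\Homb(A,I)$ is exact by proposition \ref{morphisms}. Since $A$ is $\kappa$-small, its term of degree $n$ has a base $(V_\alpha)$ at zero of cardinality at most $\kappa$. If the differential into this term is not open onto the cycles, there are a neighborhood $W$ of zero in degree $n-1$ and cycles $f_\alpha\in V_\alpha\setminus dW$.

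The images of all $f_\alpha$ generate a subcomplex $H\subseteq I$ with terms of cardinality at most $\kappa$. By proposition \ref{morphisms}, the inclusion $H\to I$ has a continuous null-homotopy $h$. Then $f_\alpha=d(hf_\alpha)$. The net $hf_\alpha$ tends to zero because $f_\alpha$ does, so it is eventually in $W$. This is a contradiction.

2) Let $\mathcal N\subseteq\K(\T)$ be the colocalizing subcategory of all $E$ for which both $E$ and $\Homb(A,E)$ are strictly exact. Let $\mathcal L$ consist of all $Y$ such that every morphism from a strictly exact complex to $Y$ factors in $\K(\T)$ through an object of $\mathcal N$.

Clearly $\mathcal L$ is stable under products. Moreover, $Y\in\mathcal L$ if and only if $\Hom_{\K(\T)/\mathcal N}(E,Y)=0$ for all strictly exact $E$. Indeed, such a morphism is a fraction $E\leftarrow\tilde E\to Y$ with $\tilde E$ again strictly exact, and it vanishes if and only if $\tilde E\to Y$ factors through $\mathcal N$. Hence $\mathcal L$ is also triangulated.

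By lemma \ref{countable}.i and step 1, $\mathcal L$ contains the $\kappa$-injective groups. Therefore $\J_\kappa\subseteq\mathcal L$. If $I\in\J_\kappa$ is strictly exact, its identity thus factors through $\mathcal N$, and all $\HH^n(\Homb(A,I))$ vanish.
\end{proof}

\section{Derived $\Hom$ and tensor product}\label{derived}

\begin{defn}
A complex $A\in\C(\TAb)$ is \emph{compactly exact} if it is strictly exact and every $d:A^{n-1}\to Z^nA$ lifts compact sets.
\end{defn}

\begin{thm}\label{main}
There are a triangulated bifunctor
\[ \RHom:\K(\TAb)^{\op}\times\D(\TAb)\longto\D(\TAb) \]
and a morphism $s:\Homb(A,B)\to\RHom(A,B)$, natural in $A,B\in\K(\TAb)$, with the following properties.

i) $\RHom(A,\_)$ is the total right derived functor of $\Homb(A,\_)$. More precisely, every $B$ has a strict quasi-isomorphism to some $B'\in\C(\TAb)$ for which $s:\Homb(A,B')\to\RHom(A,B')$ is an isomorphism.

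ii) There is a natural isomorphism $\HH^n(\RHom(A,B)_\disc)\cong\Hom_{\D(\TAb)}(A,B[n])$, under which $s$ induces the localization map.

iii) $\RHom(A,\_)=0$ if and only if $A$ is compactly exact.

In particular, the compactly exact complexes form a thick subcategory of $\K(\TAb)$. If $\D_c(\TAb)$ denotes the quotient, then $\RHom$ induces a bifunctor
\[ \RHom:\D_c(\TAb)^{\op}\times\D(\TAb)\longto\D(\TAb), \]
which factors through no proper Verdier quotient of $\D_c(\TAb)$.
\end{thm}
\begin{proof}
We identify $\D(\TAb)$ with $\D(\T)$ by corollary \ref{equivalence}. Choose $\kappa$ such that $A$ is $\kappa$-small, choose a strict quasi-isomorphism $B\to I$ with $I\in\J_\kappa$, and put
\[ \RHom(A,B):=\Homb(A,I), \]
with the evident map $s$. By proposition \ref{resolve}, the quotient of $\J_\kappa$ by its strictly exact objects is equivalent to $\D(\T)$. By proposition \ref{acyclic}, our formula therefore defines a triangulated bifunctor for $\kappa$-small $A$.

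The same two propositions show that the resolutions $B\to I$ are cofinal among all strict quasi-isomorphisms $B\to B'$ in $\K(\T)$, and that $\Homb(A,\_)$ turns the maps between them into isomorphisms in $\D(\T)$. Thus $\Homb(A,I)$ represents the inductive system of all $\Homb(A,B')$. This description involves neither $I$ nor $\kappa$, so the bifunctor is defined for all $A$.

i) Proposition \ref{hausdorff}, applied to $B\to I$, provides $B'$. Such $B'$ are then cofinal among the strict quasi-isomorphisms out of $B$ in $\K(\TAb)$. So $\RHom(A,B)$ also represents the corresponding inductive system formed in $\K(\TAb)$, which gives the universal property of the derived functor.

ii) This is proposition \ref{morphisms}.

iii) Let $A$ be compactly exact and $I$ a $\kappa$-injective group. By proposition \ref{first_variable}, all sequences
\[ 0\longto\Hom(Z^{n+1}A,I)\longto\Hom(A^n,I)\longto\Hom(Z^nA,I)\longto0 \]
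are strictly exact, so $\Homb(A,I)$ is. The complexes $I$ for which $\Homb(A,I)$ is strictly exact form a colocalizing subcategory, which hence contains $\J_\kappa$.

Conversely, let $\RHom(A,\_)=0$. By ii, the identity of $A$ vanishes in $\D(\TAb)$, so $A$ is strictly exact. For each $\kappa$-injective $I$, the complex $\Homb(A,I)$ is strictly exact. So the composition
\[ \Hom(A^{n+1},I)\longto\Hom(Z^{n+1}A,I)\longto\Hom(A^n,I) \]
is open onto its image. The first map is surjective and the second is injective; hence the second is an embedding. By proposition \ref{first_variable}.ii, $A$ is compactly exact.
\end{proof}

\begin{cor}
The morphisms between any two objects of $\D(\TAb)$ form a set. The same holds for its full subcategory $\D^b(\TAb)$.
\end{cor}

\begin{cor}
Let $\mathsf E$ be the category of LCA groups, of complete metrizable abelian groups, or of Polish abelian groups. Then $\Hom:\mathsf E^{\op}\times\TAb\to\TAb$ has a total right derived functor $\D(\mathsf E)^{\op}\times\D(\TAb)\to\D(\TAb)$.
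\end{cor}
\begin{proof}
Open surjections in $\mathsf E$ lift compact sets. This is clear for LCA groups, and it is \cite[Ch.~IX, \S2, Prop.~18]{bourbaki} in the complete metrizable case. So strictly exact complexes in $\mathsf E$ are compactly exact.
\end{proof}

No other construction can avoid the lifting condition, even for bounded complexes:

\begin{prop}
Let $R:\D^b(\TAb)^{\op}\times\D^b(\LCA)\to\D(\TAb)$ be any bifunctor, and let $s:\Homb(A,B)\to R(A,B)$ be natural in the complexes $A$ and $B$. Then $\HH^0(s)$ is not an isomorphism for $A=B=\torus$. In particular, $(R,s)$ does not extend the pair in \cite[Thm.~4.8]{HS}.
\end{prop}
\begin{proof}
Let $P^0=\bigoplus_{\beta<\omega_1}\torus$, with the neighborhoods of zero
\[ \Big\{x:\ x_\beta=0\text{ for }\beta<\alpha,\ \sum x_\beta\in U\Big\}, \]
where $\alpha<\omega_1$ and $U$ is a neighborhood of zero in $\torus$. This group is Hausdorff, and the sum $P^0\to\torus$ is an open surjection. With its kernel $P^{-1}$, we obtain a strict quasi-isomorphism $P\to\torus$.

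Every countable subset of $P^0$ lies in a discrete, hence closed, subgroup $\bigoplus_{\beta<\alpha}\torus$. So the compact subsets of $P^0$ are finite. Consequently, $G:=\HH^0(\Homb(P,\torus))$ is the group $\Hom(\torus,\torus)=\ZZ$ with the topology of pointwise convergence. As an infinite subgroup of a compact group, $G$ is not discrete. By naturality, $\HH^0(s)$ is the composition
\[ \ZZ\longto G\longto\HH^0R(P,\torus)\cong\HH^0R(\torus,\torus). \]
If it were invertible, the bijection $\ZZ\to G$ would have a continuous inverse.
\end{proof}

\begin{thm}\label{tensor}
For every $A\in\C(\TAb)$, the functor $\RHom(A,\_)$ has a left adjoint $\_\Lotimes A:\D(\TAb)\to\D(\TAb)$.
\end{thm}
\begin{proof}
We must corepresent $B\mapsto\Hom_{\D(\T)}(X,\RHom(A,B))$ for every complex $X$. By the five lemma, the $X$ for which this is possible form a triangulated subcategory. Every $X$ lies in a termwise strictly exact sequence
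\begin{equation}\label{cycles}
0\longto ZX\longto X\longto X/ZX\longto0
\end{equation}
whose outer complexes have zero differential. So we assume that $X$ has zero differential.

1) Let $\mathcal F$ be the colocalizing subcategory generated by the first countable groups. It contains every complex $Y$ of such groups: apply lemma \ref{towers} to the truncations $[Y^{-n}/dY^{-n-1}\to Y^{1-n}\to\cdots]$. We claim that there is a strict quasi-isomorphism $P\to X$ with
\begin{equation}\label{projective}
\Hom_{\K(\T)}(P,Y)\cong\Hom_{\D(\T)}(P,Y)\qquad\text{for all }Y\in\mathcal F.
\end{equation}
Using countable coproducts and shifts, we reduce to a single group $X$.

For $G\in\T$, let $P(G)$ be the free abelian group on $G\times\NN$, with the finest group topology in which $[g,n]\to0$ as $(g,n)\to(0,\infty)$. The map $[g,n]\mapsto g$ is an open surjection $P(G)\to G$. The functor $\Hom(P(G),\_)_\disc$ is exact on first countable groups. Indeed, let $\pi:M\to M''$ be an open surjection, and let $M=U_0\supseteq U_1\supseteq\cdots$ be a base at zero. Given a family $m(g,n)\to0$ in $M''$, lift $m(g,n)$ to $U_k$ for the largest $k\le n$ with $m(g,n)\in\pi(U_k)$. These lifts tend to zero.

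Let $P\to X$ be a left resolution by groups of the form $P(G)$. A first countable group $M$ has a right resolution $J$ by $\kappa$-injective groups, and $\Homb(P,M)_\disc\to\Homb(P,J)_\disc$ is a quasi-isomorphism by the exactness just shown. For large $\kappa$, proposition \ref{morphisms} gives \eqref{projective} for all shifts of $M$, and hence for all of $\mathcal F$.

2) Let $\Lambda$ be the set of families $K=(K^p)$ of compact sets $0\in K^p\subseteq A^p$ with $dK^p\subseteq K^{p+1}$. It is stable under finite unions and intersections. Let $\Homb_K(A,B)$ be $\Homb(A,B)$ with the topology of uniform convergence on each $K^p$. Let $R(B)$ be the product total complex of the \v Cech complex with terms
\[ \prod_{(K_0,\dots,K_r)\in\Lambda^{r+1}}\Homb_{K_0\cap\dots\cap K_r}(A,B),\qquad r\ge0. \]

The augmentation $\Homb(A,B)\to R(B)$ is a strict quasi-isomorphism. Indeed, each $K\in\Lambda$ gives an algebraic contracting homotopy of its cone, namely
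\[ (h_Kc)(K_0,\dots,K_{r-1})=c(K,K_0,\dots,K_{r-1}). \]
A basic neighborhood $U$ of zero in the cone involves only finitely many members of $\Lambda$. If $K$ contains them all, then $h_K^{-1}(U)$ is a neighborhood of zero, and its cycles lie in $dU$.

If $I$ is a seminormed group, then $\Homb_K(A,I)$ has first countable terms. So $R(I)\in\mathcal F$ by lemma \ref{towers}, applied to the truncations in $r$. As $R$ respects homotopies, cones and products, we get $R(\J_\kappa)\subseteq\mathcal F$.

3) For $G\in\T$, the functor $\Hom(G,\Hom_K(A^p,\_))_\disc$ on $\T$ is corepresented by the algebraic tensor product $G\otimes A^p$, with the initial topology for all the maps $G\otimes A^p\to M$ that come from morphisms $G\to\Hom_K(A^p,M)$. This holds because $\Hom_K(A^p,\_)$ preserves initial topologies. Taking coproducts of these groups for $G=P^i$, with the induced differentials, we obtain a complex $Q$ and a natural isomorphism $\Homb(P,R(B))_\disc\cong\Homb(Q,B)_\disc$.

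Choose $\kappa$ such that $A$ and $Q$ are $\kappa$-small. For a resolution $B\to I\in\J_\kappa$, step 2, \eqref{projective} and proposition \ref{morphisms} give natural isomorphisms
\begin{align*}
\Hom_{\D(\T)}(X,\RHom(A,B))&\cong\Hom_{\K(\T)}(P,R(I))\\
&\cong\Hom_{\K(\T)}(Q,I)\cong\Hom_{\D(\T)}(Q,B).\qedhere
\end{align*}
\end{proof}

\section{The locally compact case}\label{lca}

By a \emph{torus} we mean an arbitrary product of copies of $\torus$. We need two results from \cite{scholze} about condensed abelian groups.

(a) Every compact abelian group $A$ has a resolution by finite sums of groups $\ZZ[A^r]$. This is the Breen--Deligne resolution \cite[Thm.~4.5]{scholze}.

(b) If $A$ is a torus, then the condensed groups $\Ext^n(A,\RR)$ vanish for all $n$, and $\Ext^n(A,M)$ vanishes for discrete $M$ and $n\ne1$ \cite[Thm.~4.3]{scholze}.

\begin{prop}\label{tori}
Let $A$ be a torus. Then $\RHom(A,\RR)=0$. For discrete $M$, the complex $\RHom(A,M)$ is isomorphic to a discrete group placed in degree $1$.
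\end{prop}
\begin{proof}
1) For a compact Hausdorff space $S$, let $F(S)$ be the free abelian topological group on $S$. It is Hausdorff, algebraically free on $S$, and the topological union of the compact sets $F_m(S)$ of words of length at most $m$ \cite[\S\S7.1, 7.4]{AT}. So every compact subset lies in some $F_m(S)$, and $\Hom(F(S),G)$ is the group $C(S,G)$ of continuous maps with the uniform topology.

The condensed group associated with $F(S)$ is $\ZZ[S]$. Indeed, a map from an extremally disconnected compact space $T$ to $F_m(S)$ lifts to $(S\sqcup-S\sqcup\{0\})^m$, so it comes from $\ZZ[S]$. Conversely, if a section $\sum[f_i]-\sum[g_i]$ over $T$ vanishes pointwise, then $T$ is covered by finitely many closed sets on which the $f_i$ and $g_i$ cancel in pairs, so the section is zero.

2) Resolve the terms in (a) by hypercovers, and assemble these projective resolutions by Wall's construction \cite{wall}. This gives a projective resolution $\ZZ[S_\bullet]\to A$ in which each $S_i$ is compact and extremally disconnected. By step 1, it comes from a complex $F(S_\bullet)\to A$ in $\TAb$.

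Exactness on extremally disconnected spaces says that this complex is exact and that its differentials lift compact sets of cycles. The groups of cycles are $k$-spaces, being closed in $k$-spaces. So the differentials are quotient maps onto them, hence open. Thus the complex is compactly exact, and $\RHom(A,B)\cong\RHom(F(S_\bullet),B)$.

3) For profinite $S$, the functor $C(S,\_)$ preserves strictly exact sequences of complete metrizable groups. Indeed, let $G\to G''$ be an open surjection, and give $G''$ the quotient norm. A map $f:S\to G''$ with $\sup\|f\|<\epsilon$ is a sum of locally constant maps $f_i$ with $\sum\sup\|f_i\|<\epsilon$. These have locally constant lifts satisfying the same inequality, and their sum lifts $f$.

Let $B=\RR$ or $B=M$. By proposition \ref{enough}.iii, $B$ has a right resolution $I$ by complete metrizable $\kappa$-injective groups. The first quadrant double complex $C(S_\bullet,I)$ now shows $\RHom(A,B)\cong C(S_\bullet,B)$. The cohomology of the underlying abstract complex is given by (b). For $B=\RR$ we get an exact complex of Banach spaces, which is strictly exact by the open mapping theorem. For $B=M$ the complex is discrete.
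\end{proof}

Let $\RHom_\HS$ and $s_\HS$ denote the bifunctor and the morphism of \cite[Thm.~4.8]{HS}. We use the following properties, proved in \cite[4.10, 4.12 and 4.14]{HS}.

(c) $\HH^n(\RHom_\HS(A,B))_\disc\cong\Hom_{\D^b(\LCA)}(A,B[n])$, compatibly with $s_\HS$. For LCA groups $A$ and $B$, this vanishes if $n\ge2$; cf.\ also \cite{FG}.

(d) For LCA groups $A$ and $B$, the map $s_\HS$ is an isomorphism if $A$ is discrete and free, or if $B$ is $\RR$ or a torus.

(e) If $A$ is a torus and $B$ is discrete and free, then $\RHom_\HS(A,B)$ is a discrete group placed in degree $1$.

\begin{thm}\label{comparison}
For $A,B\in\D^b(\LCA)$, there is a natural isomorphism $\theta:\RHom_\HS(A,B)\to\RHom(A,B)$ with $\theta s_\HS=s$. In particular, $\D^b(\LCA)\to\D(\TAb)$ is fully faithful.
\end{thm}
\begin{proof}
1) Let $E=[\QQ\to\mathbb A\to\QQ^\vee]$ be the strictly exact adele sequence. For $A\in\C^b(\LCA)$ and $Y\in\C(\T)$, let $\Phi(A,Y)$ be the cone of the composition map
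\[ \Homb(E,Y)_\disc\otimes_\QQ\Homb(A,E)_\disc\longto\Homb(A,Y). \]
By definition, $\RHom_\HS(A,B)=\Phi(A,B)$ once $A$ and $B$ have been replaced by bounded complexes of codivisible and divisible groups, respectively \cite[Def.~4.5]{HS}.

Let $B\to I\in\J_\kappa$ be a resolution, with $\kappa$ large. Then $\Homb(E,I)$ is exact by proposition \ref{morphisms}. So the second arrow in
\[ \Phi(A,B)\longto\Phi(A,I)\longleftarrow\Homb(A,I) \]
is a strict quasi-isomorphism. This defines $\theta$. It is natural for chain maps, hence on the derived categories; it commutes with shifts and satisfies $\theta s_\HS=s$. Every morphism in $\D^b(\LCA)$ becomes a chain map after a strict quasi-isomorphism. Therefore $\HH^n(\theta)_\disc$ is the canonical map
\begin{equation}\label{canonical}
\Hom_{\D^b(\LCA)}(A,B[n])\longto\Hom_{\D(\TAb)}(A,B[n]).
\end{equation}

2) Free discrete groups and tori generate $\D^b(\LCA)$ as a triangulated category. Indeed, discrete groups have two-term free resolutions, compact groups dually have two-term resolutions by tori, and $\RR$ is an extension of $\torus$ by $\ZZ$; now apply the structure theorem \cite[Thm.~24.30]{HR}. So it suffices to check $\theta$ on these generators.

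If $A$ is discrete and free, then $\Hom(A,\_)$ is a power of the identity functor. So $s$ is an isomorphism, and so is $\theta$ by (d).

Let $A$ be a torus. For $B=\RR$, both sides vanish by (d) and proposition \ref{tori}. For free discrete $B$, both sides are discrete groups in degree $1$, by (e) and proposition \ref{tori}. The map \eqref{canonical} is bijective for $n=1$, because both groups classify extensions, and an extension of LCA groups in $\TAb$ is locally compact \cite[Thm.~5.25]{HR}. Thus $\theta$ is an isomorphism for these $B$, and hence for $B=\torus$.

By (d), $s$ is then an isomorphism for $B=\torus$. Taking products of a resolution of $\torus$ in $\J_\kappa$, we see that $s$ is an isomorphism for every torus $B$. By (d) again, so is $\theta$.
\end{proof}

\begin{thm}
The functor $\D(\LCA)\to\D(\TAb)$ is fully faithful. Hence $\RHom$ computes the morphisms in $\D(\LCA)$ for unbounded complexes as well.
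\end{thm}
\begin{proof}
1) Let $G\in\LCA$, and let $J\in\C(\LCA)$ satisfy $\HH^{n-1}(J)=\HH^n(J)=0$. We claim that every chain map $G[-n]\to J$ factors through a strictly exact complex of LCA groups in the degrees $n-2,n-1,n$.

Pull back $0\to Z^{n-1}J\to J^{n-1}\to Z^nJ\to0$ to $G$. As $\Ext^2$ vanishes in $\LCA$, the resulting class lifts along the strict epimorphism $J^{n-2}\to Z^{n-1}J$. The lift is an extension $[J^{n-2}\to P\to G]$ with a chain map to $J$, as claimed.

2) By \eqref{cycles}, it suffices to consider morphisms between complexes $A$ and $B$ with zero differentials. Then $A$ is the coproduct of its terms and $B$ is the product of its terms. So theorem \ref{comparison} and (c) give
\[ \Hom_{\D(\TAb)}(A,B)=\prod_n\big(\Hom(A^n,B^n)\times\Ext^1_{\LCA}(A^n,B^{n-1})\big). \]
An element of the $n$th factor is represented by a fraction of complexes of LCA groups in the degrees $n-1,n$. The direct sum of these fractions is termwise finite, so it defines a morphism in $\D(\LCA)$. Hence the functor is full.

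3) Let $\varphi:A\to B$ in $\D(\LCA)$ vanish in $\D(\TAb)$. Its restriction to $A^n[-n]$ has three components, with values in the summands of $B$ in degrees $\le n-2$, in degrees $n-1,n$, and in degrees $>n$. They all vanish in $\D(\LCA)$: the first by step 1, the second by theorem \ref{comparison}, and the third by the t-structure.

Write $\varphi=t^{-1}f$ with a chain map $f:A\to J$. We have shown that each restriction $A^n[-n]\to J$ factors up to homotopy through a strictly exact complex of LCA groups. By step 1, this complex can be taken in the degrees $n-2,n-1,n$. The direct sum of these complexes over all $n$ is termwise finite and strictly exact, and $f$ factors through it up to homotopy. Hence $\varphi=0$.
\end{proof}

\begin{rem}
i) By theorem \ref{comparison}, $\RHom(A,B)$ is bounded for $A,B\in\D^b(\LCA)$. We make no such claim for other bounded complexes.

ii) Let $X$ and $A$ be bounded complexes of LCA groups of finite ranks. By theorem \ref{comparison} and \cite[Rems.~4.3 and 4.9]{HS}, the object $X\Lotimes A$ of theorem \ref{tensor} and the derived tensor product of \cite{HS} have the same morphisms to all bounded complexes of groups of finite ranks. We do not claim that the two objects are isomorphic.
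\end{rem}

\end{document}
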